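# Portfolio turnpikes under the physical probability in incomplete markets

Claude

*Autonomous unpublished manuscript*

**Abstract:** A portfolio turnpike theorem says that a long-term investor whose marginal utility behaves like $x^{-\gamma}$ at large wealth trades almost like an isoelastic investor. In general incomplete markets, this is known only under auxiliary probabilities that change with the horizon. We study the convergence under the physical probability. We first prove it in all growing stationary semimartingale markets with finite growth rate, under one further bound when $\gamma<1$. No Markov, mixing or continuity assumption is needed. We then show that it can fail without stationarity. For $\gamma\ne1$, it holds in all growing continuous markets with bounded coefficients if and only if $x^\gamma V'(x)=c+o((\log x)^{-1/2})$ for some $c>0$. We also obtain rates of convergence.

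## 1 Introduction

We consider an investor with utility function $V$ who solves
$$\operatorname*{ess\,sup}_{X\in\mathcal X}\ \mathbb E[V(X_T)\mid\mathcal F_0],\tag{1}$$
where $\mathcal X$ is the set of wealth processes of an incomplete market. The turnpike problem asks whether, as $T\to\infty$, the optimal portfolio on a fixed interval $[0,t]$ approaches that of an investor with marginal utility $x^{-\gamma}$, given that $x^\gamma V'(x)\to1$ at infinity.

The question goes back to Mossin [11]. For independent returns, it is treated in [7], [2] and [6]. Dybvig, Rogers and Back [3] remove independence in complete markets. For incomplete markets, the main reference is Guasoni, Kardaras, Robertson and Xing [4]. They prove convergence in semimartingale models under *myopic probabilities*, which depend on $T$ unless $\gamma=1$. To return to the physical probability, they assume either independent returns or a one-factor diffusion model whose ergodic Bellman equation has a suitable solution. They leave open models with several factors or with jumps. Robertson and Xing [13] handle multivariate diffusion factors under restrictions on the parameters. Rates of convergence are obtained for complete markets in [1] and [14], and the second paper leaves the incomplete case open. To our knowledge, it was not known whether the physical turnpike can fail under the general hypotheses of [4].

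We show that it can fail, even in a Brownian market with bounded coefficients, and we determine exactly for which utility functions. We also show that stationarity of the market restores it. This covers any number of factors, jumps, long memory and convex constraints. The proofs in [4] and [13] establish convergence of the myopic probabilities. We only bound the entropy of the physical probability relative to them. This entropy stays bounded in stationary markets, and it grows at most linearly in $T$ in continuous markets with bounded coefficients. The linear growth produces the threshold $(\log x)^{-1/2}$.

Section 2 describes the model and states the results, which are proved in Section 3. Section 4 gives applications. Two standard lemmas are proved in an appendix.

## 2 Setting of the problem and main results

### 2.1 The market and preliminaries

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ satisfy the usual conditions. The $\sigma$-field $\mathcal F_0$ need not be trivial. We write $\mathbb E_t$ for conditional expectation given $\mathcal F_t$, and $\mathcal E$ for the stochastic exponential.

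**The financial model.** The bank account $B$ is a semimartingale with $B_0=1$, $B>0$ and $B_->0$. The excess returns form an $\mathbb R^d$-valued semimartingale $R$ with $R_0=0$. Given a closed convex set $\mathcal C\subset\mathbb R^d$ containing $0$, the set $\mathcal X$ consists of the processes
$$X=B\,\mathcal E(\pi\cdot R),$$
where $\pi$ is predictable, $R$-integrable, $\mathcal C$-valued and satisfies $\pi'\Delta R>-1$. Taking the initial capital equal to $1$ is no restriction, since $V$ can be rescaled.

The set $\mathcal X$ is convex and contains $B$. It is stable under *switching*: on an event of $\mathcal F_s$, one may replace $X$ after time $s$ by $X_sX'/X'_s$, for any $X'\in\mathcal X$. As in all turnpike theorems, the market has to grow. We assume throughout:

$(H_b)$ There are constants $b_T>0$ with $b_T\to\infty$ such that, for each $T$, some $X\in\mathcal X$ satisfies $X_T\ge b_T$.

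A utility function is an increasing, strictly concave $C^1$ function on $(0,\infty)$.

**Definition 1.** A process $X\in\mathcal X$ is *$V$-optimal* for the horizon $T$ if $\mathbb E_0|V(X_T)|<\infty$ and $\mathbb E_0V(X'_T)\le\mathbb E_0V(X_T)$ for every $X'\in\mathcal X$ with $\mathbb E_0V(X'_T)^-<\infty$.

Existence is a separate and classical question (see [8]). All limits $T\to\infty$ are taken along horizons for which the optimal processes under discussion exist.

**Martingale optimality.** The following form of the first order condition is proved in the appendix.

**Lemma 1.** *Let $X$ be $V$-optimal. Then $m_s:=\mathbb E_s[X_TV'(X_T)]$ is finite and*
$$\mathbb E_s\big[V'(X_T)\,X_sX'_T/X'_s\big]\le m_s\qquad(X'\in\mathcal X,\ s\le T).\tag{2}$$
*Every ratio $X'/X$ is a supermartingale on $[0,T]$ under the probability $d\mathbb Q^V=(m_T/m_0)\,d\mathbb P$. The optimal process is unique on $[0,T]$. Conversely, if $m_0$ and $\mathbb E_0|V(X_T)|$ are finite and (2) holds for $s=0$, then $X$ is $V$-optimal.*

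We compare $V$ with a benchmark utility $U$. The objects attached to $V$ are denoted by $X,\pi,m$, and those attached to $U$ by $\hat X,\hat\pi,\hat m$. They all depend on $T$. The myopic probability of [4], which appears earlier in [9], is $\mathbb Q:=\mathbb Q^U$. We set
$$\rho=\frac X{\hat X},\qquad D_t=\frac{\hat m_t}{\hat m_0},\qquad H^T_t=\mathbb E\log\frac1{D_t}\in[0,\infty].$$
Thus $H^T_t$ is the entropy of $\mathbb P$ relative to $\mathbb Q$ on $\mathcal F_t$. We measure the distance between the two investors by
$$d^T_t=\sup_{s\le t}|\log\rho_s|+[\log\rho]_t .$$
When $R$ is continuous, $[\log\rho]_t=\int_0^t(\pi-\hat\pi)'d\langle R\rangle(\pi-\hat\pi)$.

The isoelastic benchmark is given by $U'(x)=x^{-\gamma}$ with $\gamma>0$. We put $p=1-\gamma$. By (2) and concavity,
$$D_t=\hat X_t^{\,p}\,L^T_t/L^T_0 ,\tag{3}$$
where $L$ is the opportunity process [12]. Namely, $L^T_t$ is the essential infimum (if $p\le0$) or supremum (if $p>0$) of $\mathbb E_t[(X'_T/X'_t)^p]$ over $X'\in\mathcal X$.

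### 2.2 Assumptions and main results

**Assumptions.** We use one of two assumptions on preferences.

$(H_U)$ We have $V'(x)/U'(x)\to1$ as $x\to\infty$. Moreover, for all sequences $x_n,z_n\to\infty$, $\ z_n/x_n\to1$ if and only if $U'(z_n)/U'(x_n)\to1$.

$(H_\gamma)$ We have $U'(x)=x^{-\gamma}$, and $\varphi(x):=\log(x^\gamma V'(x))$ tends to $0$ as $x\to\infty$.

The first one, of the type used in [3], is implied by the second. Under $(H_\gamma)$, we define
$$\epsilon(x)=1\wedge\sup_{z\ge x}|\varphi(z)|,\qquad \omega(b)^2=\frac1b\int_0^b\epsilon(x)^2dx .$$

We consider two classes of markets.

$(H_S)$ *Stationary markets.* There is a bimeasurable, measure preserving bijection $\theta$ of $\Omega$ such that, for all $t\ge0$,
$$\theta^{-1}\mathcal F_t=\mathcal F_{t+1},\qquad R_t\circ\theta=R_{t+1}-R_1,\qquad B_t\circ\theta=B_{t+1}/B_1 .$$
Moreover, $B$ is nondecreasing and $g:=\sup_{X'\in\mathcal X}\mathbb E\log^+X'_1<\infty$.

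$(H_C)$ *Continuous markets with bounded coefficients.* All martingales are continuous, and $R=M+\int d\langle M\rangle\lambda$ for a local martingale $M$. For some constants $\lambda_0,r_0,r_1$, we have $d\langle\lambda\cdot M\rangle_t\le\lambda_0^2\,dt$ and $B_t=\exp\int_0^tr_sds$ with $0<r_0\le r\le r_1$. In this case, we take $b_T=e^{r_0T}$.

**Remark:** We have $\omega(b)\to0$, and $\omega(\beta b)^2\le\omega(b)^2/\beta$ for $\beta\le1$. If $\varphi(x)=O(x^{-\nu})$, then $\omega(b)=O(b^{-\nu})$ for $\nu<\frac12$ and $\omega(b)=O(b^{-1/2})$ for $\nu>\frac12$. Since $\omega(b)^2\le b^{-1/2}+\epsilon(\sqrt b)^2$,
$$\varphi(x)=o\big((\log x)^{-1/2}\big)\quad\Longrightarrow\quad\omega(b)^2\log b\to0.\tag{4}$$

**Main results.** The first theorem concerns the myopic probabilities. Its qualitative part extends the abstract turnpike of [4] to constraints and to benchmarks that are not isoelastic.

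**Theorem 1 (General markets).** *Under $(H_U)$, $\|\mathbb Q^V-\mathbb Q\|_{TV}\to0$ and $\mathbb Q(d^T_T>a)\to0$ for each $a>0$. Under $(H_\gamma)$, for large $T$,*
$$\|\mathbb Q^V-\mathbb Q\|_{TV}+\sup_{s\le T}\mathbb E^{\mathbb Q}|\rho_s-1|\le C_\gamma\,\omega(b_T).$$

The other two theorems concern the physical probability.

**Theorem 2 (Stationary markets).** *Assume $(H_\gamma)$ and $(H_S)$. If $\gamma<1$, assume also that $L_s^{s+1}\le\ell$ for some constant $\ell$ and all $s$. Fix $t>0$.*

*(i) As $T\to\infty$, $d^T_t\to0$ in $\mathbb P$-probability.*

*(ii) If $(H_C)$ also holds, then $\omega(b_T)^{-2}\int_0^t(\pi-\hat\pi)'d\langle R\rangle(\pi-\hat\pi)$ is bounded in $\mathbb P$-probability as $T\to\infty$.*

Without stationarity, $\hat X_t$ may tend to $0$ with positive probability. We therefore compare the amounts invested rather than the proportions.

**Theorem 3 (Sharp threshold).** *Let $U'(x)=x^{-\gamma}$ with $\gamma\neq1$, and let $V$ be a utility function with $\log V'(x)/\log x\to-\gamma$. The following are equivalent.*

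*(a) For some $c>0$, $\ x^\gamma V'(x)=c+o((\log x)^{-1/2})$ as $x\to\infty$.*

*(b) In every market satisfying $(H_C)$ and for every $t$,*
$$\sup_{s\le t}|X_s-\hat X_s|+\langle X-\hat X\rangle_t\to0\quad\text{in }\mathbb P\text{-probability}.$$

*(c) We have $X_1-\hat X_1\to0$ in $\mathbb P$-probability whenever the filtration is generated by a planar Brownian motion $(W,W')$, $R=W$, $\mathcal C=\mathbb R$ and $\frac14\le r\le4$.*

## 3 Results about the optimal portfolios

### 3.1 A priori estimates

As in [4], we start by testing the first order condition of each investor against the payoff of the other. The resulting estimate is conditional and does not depend on the market.

**Lemma 2.** *Assume $(H_U)$. There is a function $\varpi$, depending only on $U$ and $V$ and tending to $0$ at infinity, with the following property. Let $\xi,\zeta$ be positive random variables, let $\mathcal G$ be a $\sigma$-field and let $b>0$. Put $a=U'(\xi)$ and $a'=V'(\zeta)$. Suppose that, on some event of $\mathcal G$, the variables $y=\mathbb E[a\xi|\mathcal G]$ and $y'=\mathbb E[a'\zeta|\mathcal G]$ are finite and*
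$$\mathbb E[a\zeta|\mathcal G]\le y,\quad b\,\mathbb E[a|\mathcal G]\le y,\qquad \mathbb E[a'\xi|\mathcal G]\le y',\quad b\,\mathbb E[a'|\mathcal G]\le y'.$$
*Then, on that event,*
$$\mathbb E\big[\,|a\xi-a'\zeta|+(a+a')|\zeta-\xi|\ \big|\,\mathcal G\big]\le\varpi(b)\,(y+y').\tag{5}$$
*Under $(H_\gamma)$, one can take $\varpi=C_\gamma\,\omega$.*

**Proof:** By passing to the conditional law of $(\xi,\zeta)$, we may take $\mathcal G$ trivial. Set
$$w=(a+a')(\xi+\zeta),\qquad\Delta_1=\frac{a-a'}{a+a'},\qquad\Delta_2=\frac{\zeta-\xi}{\zeta+\xi},\qquad\Sigma=|\Delta_1|+|\Delta_2| .$$
The hypotheses give $y+y'\le\mathbb Ew\le2(y+y')$ and $\mathbb E[(a-a')(\zeta-\xi)]\le0$. Hence the probability $d\mu=w\,d\mathbb P/\mathbb Ew$ satisfies
$$\mathbb E^\mu[\Delta_1\Delta_2]\le0,\qquad\mu(\xi\vee\zeta\le k)\le\frac{2k\,\mathbb E[a+a']}{y+y'}\le\frac{2k}b.\tag{6}$$
Since $a\xi-a'\zeta=w(\Delta_1-\Delta_2)/2$, the left side of (5) is at most $3(y+y')\,\mathbb E^\mu\Sigma$. It remains to bound $\mathbb E^\mu\Sigma$.

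We claim that for each $\delta>0$ there are $\kappa(\delta)\in(0,1]$ and $k(\delta)$ such that
$$\xi\vee\zeta\ge k(\delta)\ \text{ and }\ \Sigma>\delta\quad\Longrightarrow\quad\Delta_1\Delta_2\ge\kappa(\delta).$$
Otherwise, along a sequence of values with $\xi\vee\zeta\to\infty$, the pair $(\Delta_1,\Delta_2)$ tends to some $(\alpha_1,\alpha_2)\ne(0,0)$ with $\alpha_1\alpha_2\le0$. Note that $(H_U)$ forces $U'(\infty)=V'(\infty)=0$. So if $\xi\wedge\zeta$ is bounded along a subsequence, then $\alpha_1=\alpha_2=\pm1$, a contradiction. If $\xi\wedge\zeta\to\infty$, replacing $V'$ by $U'$ does not change $\alpha_1$. Monotonicity of $U'$ then gives $\alpha_1\alpha_2\ge0$, while $(H_U)$ says that $\alpha_1=0$ if and only if $\alpha_2=0$. This is again a contradiction.

For $\delta'<\delta$ and $k=k(\delta)\vee k(\delta')$, the claim yields
$$\Delta_1\Delta_2\ge\kappa(\delta)\mathbf 1_{\Sigma>\delta}-\delta'^2-2\cdot\mathbf 1_{\xi\vee\zeta<k}.$$
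By (6), $\kappa(\delta)\mu(\Sigma>\delta)\le\delta'^2+4k/b$. Letting $b\to\infty$, then $\delta'\to0$, then $\delta\to0$, we obtain the function $\varpi$.

Now assume $(H_\gamma)$ and put $\varepsilon=\epsilon((\xi\vee\zeta)/3)$. We check that
$$\Delta_1\Delta_2\ge c\,\Sigma^2-C\varepsilon^2,\tag{7}$$
with positive constants depending only on $\gamma$. There are three cases.

- If $\varepsilon\ge(\gamma\wedge1)/2$, then (7) holds for $C$ large, because $|\Delta_i|\le1$.
- If $\varepsilon<(\gamma\wedge1)/2$ and $\zeta<\xi/3$, then $\Delta_2\le-\frac12$. Also $a'\ge V'(\xi/3)\ge e^{\gamma/2}a$, so that $\Delta_1\le-\tanh(\gamma/4)$.
- In the remaining case, $|\varphi(\zeta)|\le\varepsilon$. With $u=\log(\zeta/\xi)$, we have $\Delta_2=\tanh(u/2)$ and $\Delta_1=\tanh((\gamma u-\varphi(\zeta))/2)$. Hence $|\Delta_1-\vartheta\Delta_2|\le\varepsilon/2$ for some $\vartheta\in[\gamma\wedge1,\gamma\vee1]$, and Young's inequality gives (7).

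Since $\epsilon$ is nonincreasing, (6) gives $\mathbb E^\mu\varepsilon^2\le\frac6b\int_0^{b/6}\epsilon^2\le6\,\omega(b)^2$. Integrating (7), we get $\mathbb E^\mu\Sigma^2\le C\omega(b)^2$. $\square$

The next lemma quantifies a property of supermartingales used in [4]. It is proved in the appendix.

**Lemma 3.** *Let $\rho$ be a strictly positive $\mathbb Q$-supermartingale on $[0,T]$ with $\rho_0=1$, and put $\varepsilon=\mathbb E^{\mathbb Q}|\rho_T-1|$. Then $\mathbb E^{\mathbb Q}|\rho_\sigma-1|\le2\varepsilon$ for every stopping time $\sigma\le T$. Moreover, for a universal constant $C$,*
$$\mathbb Q\Big(\sup_{s\le T}|\log\rho_s|+[\log\rho]_T>a\Big)\le C\varepsilon/a\qquad(0<a\le1).$$

**Proof of Theorem 1:** By (2) and $(H_b)$, Lemma 2 applies with $\xi=\hat X_T$, $\zeta=X_T$, $\mathcal G=\mathcal F_0$ and $b=b_T$. Once $\varpi(b_T)\le\frac12$, (5) implies $y'\le3y$. Dividing (5) by $y$ then gives
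$$\mathbb E^{\mathbb Q}|\rho_T-1|\le4\varpi(b_T),\qquad\mathbb E\big|a\xi/y-a'\zeta/y'\big|\le8\varpi(b_T).$$
The second bound controls the total variation. The other assertions follow from the first bound and Lemmas 1 and 3. $\square$

### 3.2 The entropy bound in stationary markets

From now on, the benchmark is isoelastic. With $\Gamma_t=\log(L^T_0/L^T_t)$, formula (3) can be written in two ways:
$$\log\frac1{D_t}=\Gamma_t+(\gamma-1)\log\hat X_t,\qquad\gamma\log\frac1{D_t}=\Gamma_t+p\log\frac{D_t}{\hat X_t}.\tag{8}$$
We use the first when $\gamma>1$ and the second when $\gamma<1$. If $B\ge1$, Lemma 1 gives
$$\mathbb E[D_t/\hat X_t]\le\mathbb E^{\mathbb Q}[B_t/\hat X_t]\le1.\tag{9}$$

**Lemma 4.** *Assume $(H_S)$, and let $n\le T$ be an integer. Then*
$$H^T_n\le(\gamma-1)\,g\,n\quad\text{if }\gamma\ge1,\qquad H^T_n\le\frac1\gamma\,\mathbb E\log\frac{L^T_0}{L_0^{T-n}}\quad\text{if }\gamma<1 .$$

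**Proof:** If $\gamma=1$, then $D=1$. Let $\gamma\ne1$. By stationarity, the processes $X'_{n+\cdot}/X'_n$, for $X'\in\mathcal X$, are exactly the processes $X'\circ\theta^n$, for $X'\in\mathcal X$. This has two consequences:
$$\mathbb E\log^+\hat X_n\le gn,\qquad L^T_n=L_0^{T-n}\circ\theta^n.$$
In particular, $f=\log L_0^{T-n}$ is finite. We decompose
$$\Gamma_n=\chi-\psi,\qquad\chi=\log(L^T_0/L_0^{T-n}),\qquad\psi=f\circ\theta^n-f .$$
Switching to the bank account at time $T-n$ shows that $\chi\le0$ if $\gamma>1$, and that $\chi\ge0$ if $\gamma<1$. In the second case, we may assume $\mathbb E\chi<\infty$.

The variables $\log^+D_n$, $\log^+\hat X_n$ and $\log^+(D_n/\hat X_n)$ are integrable. By (8), so is $\Gamma_n^-$, and hence so is $\psi^+\le\chi^++\Gamma_n^-$.

Let $f_k$ be the truncation of $f$ at $\pm k$. Then $\psi_k=f_k\circ\theta^n-f_k$ has mean zero, and $\psi_k^\pm\uparrow\psi^\pm$. Therefore $\psi$ is integrable with mean zero. It follows that $\Gamma_n$ is integrable and $\mathbb E\Gamma_n\le\mathbb E\chi^+$. We conclude by taking expectations in (8), using (9) and Jensen's inequality when $\gamma<1$. $\square$

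**Proof of Theorem 2 (i):** Fix an integer $n\ge t$. If $\gamma<1$, conditioning at time $T-1$ gives $L_0^T\le\ell L_0^{T-1}$. In all cases, Lemma 4 shows that $\sup_{T\ge n}H^T_n<\infty$. Since $\mathbb E\log^+(1/D_n)\le1+H^T_n$, we have, for $E\in\mathcal F_n$ and $k>1$,
$$\mathbb P(E)\le\mathbb P(D_n<1/k)+k\,\mathbb Q(E)\le\frac{1+H^T_n}{\log k}+k\,\mathbb Q(E).\tag{10}$$
Take $E=\{d^T_t>a\}$. Let $T\to\infty$, using Theorem 1, and then let $k\to\infty$. $\square$

**Remark:** Let $\gamma<1$, and replace the bound by $\ell$ with the weaker condition $\mathbb E\log L^T_0=O(T)$. The bounds of Lemma 4 then telescope, so that $\sum_{T=n}^NH^T_n=O(N)$. By (10), $\mathbb P(d^T_t>a)$ still tends to zero in the Cesàro sense along integer horizons, provided the optimal processes exist for these horizons.

### 3.3 The energy estimate in continuous markets

In this part, we assume $(H_\gamma)$ and $(H_C)$. Let $Z=\mathcal E(-\lambda\cdot M)$. The processes
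$$S=ZX/B=\mathcal E((\pi-\lambda)\cdot M),\qquad\hat S=Z\hat X/B=\mathcal E((\hat\pi-\lambda)\cdot M)$$
are positive local martingales. For fixed $t>0$ and $\eta\in(0,1)$, we set
$$\tau=t\wedge\inf\{s:\ \hat S_s\le\eta\ \text{ or }\ Z_s\ge1/\eta\ \text{ or }\ |\log\rho_s|\ge1\}.$$

**Lemma 5.** *For large $T$, $\ \mathbb E\langle\log\rho\rangle_\tau\le C_{\gamma,\eta}\,\omega(b_T)^2\,(1+H^T_t)$.*

The proof applies Itô's formula to the squared difference of two logarithmic value processes, in the presence of a Girsanov drift. This device is used for the uniqueness of quadratic backward equations by Hu, Imkeller and Müller [5] and, in continuous filtrations, by Morlais [10]. There, the drift is controlled in BMO and removed. Here we keep it, and bound its contribution by the entropy.

**Proof:**

**Step 1: A uniform bound.** Consider the continuous process
$$Y=\log(m/\hat m)-p\log\rho .$$
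Fix $s\le t$. On $\{s\le\tau\}$, we have $X_s/B_s=\rho_s\hat S_s/Z_s\ge\eta^2/3$. By (2), Lemma 2 applies on this event with
$$\mathcal G=\mathcal F_s,\qquad\xi=X_s\hat X_T/\hat X_s,\qquad\zeta=X_T,\qquad b=\eta^2b_T/3 .$$
Here $y=\rho_s^p\hat m_s$ and $y'=m_s$, so that $Y_s=\log(y'/y)$. By (5) and continuity, for large $T$,
$$|Y|\le\varepsilon:=C_{\gamma,\eta}\,\omega(b_T)\quad\text{on }[0,\tau].\tag{11}$$

**Step 2: The dynamics of $Y$.** By Lemma 1,
$$\rho=\mathcal E(K)e^{-A},\qquad m/\hat m=(m_0/\hat m_0)\,\mathcal E(\Lambda),$$
where $K$ and $\Lambda$ are continuous $\mathbb Q$-local martingales and $A$ is nondecreasing. The process $\mathcal E(\Lambda)$ is the density of $\mathbb Q^V$ with respect to $\mathbb Q$, and $1/\rho$ is a $\mathbb Q^V$-supermartingale. Hence
$$\mathcal E(\Lambda)/\rho=\mathcal E(\Lambda-K)\exp\big(A+\langle K\rangle-\langle\Lambda,K\rangle\big)$$
is a $\mathbb Q$-supermartingale. For $J=\Lambda-pK$, this means
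$$\gamma\,d\langle K\rangle+dA\le d\langle J,K\rangle .$$
The Kunita–Watanabe inequality then gives
$$\gamma^2d\langle K\rangle\le d\langle J\rangle,\qquad\gamma\,dA\le d\langle J\rangle,\qquad d\langle\Lambda\rangle\le(1+|p|/\gamma)^2d\langle J\rangle.\tag{12}$$
Consequently, $Y=Y_0+J+F$, where $F=-\frac12\langle\Lambda\rangle+\frac p2\langle K\rangle+pA$ satisfies $|dF|\le C_\gamma\,d\langle J\rangle$.

**Step 3: Return to $\mathbb P$.** Write $D=\mathcal E(N)$. Localization and Jensen's inequality give $\mathbb E\langle N\rangle_t\le2H^T_t$. By Girsanov's theorem, $J+\langle J,N\rangle$ is a $\mathbb P$-local martingale.

Let $\sigma\le\tau$ be a stopping time for which $\langle J\rangle_\sigma$ and $\langle N\rangle_\sigma$ are bounded. Itô's formula for $Y^2$ and (11) yield
$$\mathbb E\langle J\rangle_\sigma\le\varepsilon^2+2\varepsilon\big(\mathbb E\langle J\rangle_\sigma\,\mathbb E\langle N\rangle_\sigma\big)^{1/2}+2C_\gamma\varepsilon\,\mathbb E\langle J\rangle_\sigma .$$
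For large $T$, we have $2C_\gamma\varepsilon\le\frac14$, and therefore $\mathbb E\langle J\rangle_\sigma\le2\varepsilon^2(1+8H^T_t)$. We let $\sigma\uparrow\tau$ and use (12), noting that $\langle\log\rho\rangle=\langle K\rangle$. $\square$

The bracket also controls the ratio itself. With $I=(\pi-\hat\pi)\cdot M$ and $\hat I=(\hat\pi-\lambda)\cdot M$, we have
$$\log\rho=I-\tfrac12\langle I\rangle-\langle I,\hat I\rangle.$$
Since $\hat S=\mathcal E(\hat I)\ge\eta$ on $[0,\tau]$, localization gives $\mathbb E\langle\hat I\rangle_\tau\le2\log(1/\eta)$. By the inequalities of Doob and Kunita–Watanabe,
$$\mathbb E\langle\log\rho\rangle_\tau\to0\quad\Longrightarrow\quad\mathbb E\sup_{s\le\tau}|\log\rho_s|\to0.\tag{13}$$

**Proof of Theorem 2 (ii):** The entropy $H^T_t$ is bounded in $T$. By Lemma 5, it suffices to show that $\limsup_T\mathbb P(\tau<t)\to0$ as $\eta\to0$. As $B/\hat X$ is a $\mathbb Q$-supermartingale,
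$$\mathbb Q\Big(\inf_{s\le t}\hat X_s/B_s\le a\Big)\le a.$$
By (10), the $\mathbb P$-probability of this event tends to $0$ with $a$, uniformly in $T$. The process $Z$ is positive, continuous and does not depend on $T$. This handles the first two conditions defining $\tau$. The third is handled by part (i). $\square$

**Proof of Theorem 3, (a) $\Rightarrow$ (b):** We normalize $c=1$, and first show that $H^T_t\le H^T_T\le CT$. If $\gamma>1$, then $L^T_0\le1$, and (8) gives
$$H^T_T\le(\gamma-1)\,\mathbb E\log(B_T\hat S_T/Z_T)\le(\gamma-1)(r_1+\lambda_0^2/2)\,T .$$
If $\gamma<1$, then (8) and (9) give $\gamma H^T_T\le\mathbb E\log L^T_0$. By Hölder's inequality,
$$L^T_0\le e^{pr_1T}\big(\mathbb E_0Z_T^{-p/\gamma}\big)^\gamma\le e^{CT}.$$

By (4), $T\omega(b_T)^2\to0$. Lemma 5 and (13) thus give $\sup_{s\le\tau}|\log\rho_s|\to0$ in probability. Since $\mathbb P(\sup\hat S>k)\le1/k$, we also have $\sup_{s\le\tau}|S_s-\hat S_s|\to0$ in probability.

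There are three ways to have $\tau<t$.

- The event $\{|\log\rho_\tau|=1\}$ has a probability tending to $0$.
- The event $\{Z_\tau=1/\eta\}$ has probability at most $\eta$.
- On $\{\hat S_\tau=\eta\}$, we have $S_\tau+\hat S_\tau\le4\eta$. The supermartingale $S+\hat S$ then exceeds $\sqrt\eta$ after $\tau$ with conditional probability at most $4\sqrt\eta$.

Therefore
$$\limsup_{T\to\infty}\mathbb P\Big(\sup_{s\le t}|S_s-\hat S_s|>\sqrt\eta\Big)\le\eta+4\sqrt\eta .$$
As $\eta$ is arbitrary, $\Xi=(X-\hat X)/B=(S-\hat S)/Z$ tends to $0$ in probability, uniformly on $[0,t]$.

Under the fixed equivalent probability $d\mathbb P^0=Z_t\,d\mathbb P$, the process $\Xi$ is a continuous local martingale on $[0,t]$. Stopping it at $\pm a$ gives
$$\mathbb P^0(\langle\Xi\rangle_t>a)\le a+\mathbb P^0\Big(\sup_{s\le t}|\Xi_s|\ge a\Big).$$
Hence $\langle\Xi\rangle_t\to0$ in probability. Since $B$ is bounded on $[0,t]$ and has finite variation, (b) follows. $\square$

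### 3.4 Necessity of the threshold

The implication (b) $\Rightarrow$ (c) is immediate. We now suppose that (a) fails and construct a market contradicting (c). The function $\varphi(x)=\log(x^\gamma V'(x))$ is continuous, and $\varphi(x)=o(\log x)$.

We divide $[0,1]$ into many periods. In each of them, a very unlikely and unhedgeable event may change the future interest rate. Both investors give this event a large weight, and they value its outcomes slightly differently. Under $\mathbb P$, the event almost never occurs, so the small differences between their hedges accumulate.

**Step 1: Three wealth levels.** Let $\operatorname{osc}(x)=\max_{x\le z\le x^2}|\varphi(z)-\varphi(x)|$. We have
$$\sup_{z\ge x}|\varphi(z)-\varphi(x)|\le\sum_{i\ge0}\operatorname{osc}(x^{2^i}).$$
If $\operatorname{osc}(x)$ were $o((\log x)^{-1/2})$, so would be this sum, and (a) would hold. By continuity, there are thus $\kappa>0$, horizons $T_j\to\infty$ and points $z_j\in[e^{T_j},e^{2T_j}]$ such that
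$$|\varphi(z_j)-\varphi(e^{T_j})|=\kappa/\sqrt{T_j}.\tag{14}$$
We set $T_0=1$. Passing to a subsequence, we may assume that $T_1$ is large and that $T_j\ge12T_{j-1}$ for $j\ge1$.

Fix $j$ and drop it from the notation. Define
$$g_+=e^T,\qquad g_-=z,\qquad g_0=\begin{cases}e^{3T}&\text{if }p<0,\\ e^{T/2}&\text{if }p>0.\end{cases}$$
For $s\in\{+,-,0\}$, put $h_s=g_sV'(g_s)$ and $a_s=e^{-\varphi(g_s)}$, so that $g_s^p=a_sh_s$. Then $h_\pm/h_0\ge e^{|p|T/2-o(T)}$. Let
$$n=2\lfloor|p|T/8\rfloor,\qquad w_k=2^{n-k}h_0\quad(0\le k\le n),\qquad q_{k,s}=\frac{w_k}{h_s-w_k}\quad(1\le k\le n,\ s=\pm).$$
The numbers $q_{k,s}$ are positive, and their maximum $q$ is at most $e^{-|p|T/4+o(T)}$. They are chosen so that
$$q_{k,s}h_s+(1-q_{k,s})w_k=w_{k-1}\qquad\text{for both signs }s.\tag{15}$$

**Step 2: The market.** Split each period $((k-1)/n,k/n]$ into two halves. Let $s_k$ be the sign of the increment of $W$ on the first half. Let $\upsilon_k$ be a uniform variable on $[0,1]$ that is a function of the increment of $W'$ on the second half. Let $\iota$ be the first $k\le n$ with $\upsilon_k\le q_{k,s_k}$, with $\iota=\infty$ if there is none. We set
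$$G=g_{s_\iota}\ \text{ if }\iota\le n,\qquad G=g_0\ \text{ otherwise}.$$

For each $j\ge1$, this defines an $\mathcal F_1$-measurable variable $G_j$ with $T_j/2\le\log G_j\le3T_j$. Put $G_0=e$. We take $r=1$ on $[0,1]$ and
$$r=\frac{\log G_j-\log G_{j-1}}{T_j-T_{j-1}}\quad\text{on }(T_{j-1},T_j].$$
Then $r$ is predictable, $\frac14\le r\le4$, and $B_{T_j}=G_j$ for all $j$.

**Step 3: The two optimal portfolios.** Starting from $v_n=g_0^p$, define backwards
$$c_{k,s}=q_{k,s}g_s^p+(1-q_{k,s})v_k,\qquad v_{k-1}=\Big(\tfrac12c_{k,+}^{1/\gamma}+\tfrac12c_{k,-}^{1/\gamma}\Big)^\gamma .$$
There is then $\eta_k\in(-1,1)$ such that
$$(1+s\eta_k)^{-\gamma}c_{k,s}=v_{k-1}\qquad\text{for both signs }s.\tag{16}$$
Let $\Pi=\prod_{k\le\iota\wedge n}(1+s_k\eta_k)$ and $\Pi_t=\mathbb E_t\Pi$. This bounded positive martingale starts at $1$ and moves only on the first halves, where it is a stochastic integral with respect to $W$. Hence $(B_t\Pi_t)$ belongs to $\mathcal X$. We claim that, for the horizon $T$,
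$$X_t=B_t,\qquad\hat X_t=B_t\Pi_t .$$

Consider the bounded positive martingales
$$\Theta_t=\mathbb E_t[GV'(G)],\qquad\hat\Theta_t=\mathbb E_t[G^p\Pi^{-\gamma}].$$
We show by backward induction that, on $\{\iota>k\}$,
$$\Theta_{k/n}=w_k,\qquad\hat\Theta_{k/n}=\Pi_{k/n}^{-\gamma}v_k.$$
This is clear for $k=n$. Suppose that it holds for $k$. By (15) and (16), on $\{\iota\ge k\}$, the values at the midpoint of period $k$ are $w_{k-1}$ and $\Pi_{(k-1)/n}^{-\gamma}v_{k-1}$. These are already known at the start of the period, which completes the induction.

The same argument shows that $\Theta$ and $\hat\Theta$ are constant on the first halves. On the second halves, they are stochastic integrals with respect to $W'$. They are constant after period $\iota\wedge n$. Both are therefore strongly orthogonal to $W$.

It follows that, for every $X'\in\mathcal X$, the processes $\Theta X'/B$ and $\hat\Theta X'/B$ are positive local martingales. They are martingales when $X'/B$ is bounded. Since $B_T=G$, we obtain
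$$\mathbb E[V'(G)X'_T]\le\Theta_0=\mathbb E[GV'(G)],\qquad\mathbb E[(G\Pi)^{-\gamma}X'_T]\le\hat\Theta_0=\mathbb E[(G\Pi)^p].$$
The claim follows from Lemma 1.

**Step 4: The portfolios stay apart.** Put $u_k=v_k/w_k$ and $\bar a=a_+\vee a_-$. Since $q_{k,s}h_s=(1+q_{k,s})w_k$,
$$c_{k,s}=w_k\big[(1+q_{k,s})a_s+(1-q_{k,s})u_k\big].\tag{17}$$
As $v_{k-1}\le\max_sc_{k,s}$, this gives $u_{k-1}\le\bar a+\frac12(u_k-\bar a)^+$. Starting from $u_n=a_0$, we obtain $u_k\le\bar a+2^{k-n}a_0$. Because $\log(a_0/\bar a)=o(T)$, we have $u_k\le2\bar a$ for $k\le n/2$ and large $T$.

By (16) and (17),
$$\gamma\log\frac{1+\eta_k}{1-\eta_k}=\log\frac{a_++u_k}{a_-+u_k}+O(q).$$
By (14), $|\log(a_+/a_-)|=\kappa/\sqrt T$. Hence $|\eta_k|\le C/\sqrt T$ for all $k$, and $|\eta_k|\ge c/\sqrt T$ for $k\le n/2$, with positive constants independent of $j$. Along a subsequence, $\sum_k\eta_k^2$ thus converges to some $\sigma^2\in(0,\infty)$.

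Finally, $\mathbb P(\iota\le n)\le nq\to0$. On $\{\iota=\infty\}$,
$$\log\Pi=\sum_{k\le n}s_k\eta_k-\frac12\sum_{k\le n}\eta_k^2+O(T^{-1/2}).$$
The $s_k$ are independent fair signs. By Lindeberg's theorem, $\log\Pi$ converges in law to $\mathcal N(-\sigma^2/2,\sigma^2)$ along the subsequence. So $X_1-\hat X_1=e(1-\Pi)$ does not tend to $0$ in probability. This contradicts (c) and completes the proof of Theorem 3. $\square$

## 4 Applications

### 4.1 Factor models with jumps or memory

Let $(\Phi_t)_{t\in\mathbb R}$ be a factor process of any dimension, jointly stationary with the increments of a Brownian motion $W$ and of a Poisson random measure. We work on the canonical space, with the filtration generated by the past of the factor and of these increments. With $\tilde\nu$ the compensated measure, consider
$$dB_t=r(\Phi_t)B_t\,dt,\qquad dR_t=\mu(\Phi_t)\,dt+\sigma(\Phi_t)\,dW_t+\int\beta(\Phi_{t-},z)\,\tilde\nu(dt,dz),$$
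where $r\ge r_0>0$. Suppose that some positive process $Z$ with $Z_0=1$ makes $ZX'/B$ a supermartingale for all $X'\in\mathcal X$. Then
$$g\le1+\mathbb E\,r(\Phi_0)+\mathbb E\log^+(1/Z_1).$$
In the absence of jumps, $g$ is therefore finite as soon as the interest rate and the squared Sharpe ratio are integrable.

Whenever $g<\infty$, Theorem 2 gives the physical turnpike for every $\gamma\ge1$. The coefficients need only be measurable. The factor may be, for instance, a fractional Ornstein–Uhlenbeck process.

For a Markov factor, stationarity means that the initial state follows an invariant law. The convergence then holds in measure with respect to that law, and in particular from each state of positive mass. Under their stronger assumptions, [4] and [13] obtain it from every initial state and also identify a limiting portfolio. We make neither of these two claims.

### 4.2 An explicit utility function

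For $\gamma\ne1$ and $\alpha>0$, let
$$V'(x)=x^{-\gamma}\big(1+(\log(e+x))^{-\alpha}\big).$$
This smooth utility satisfies the Inada conditions. Its relative risk aversion tends to $\gamma$, and $x^\gamma V'(x)$ decreases from $2$ to $1$. Theorems 1 and 2 apply for every $\alpha$.

By Theorem 3, the physical turnpike holds in all markets satisfying $(H_C)$ if and only if $\alpha>\frac12$. For $\alpha\le\frac12$, the market of Section 3.4 satisfies the hypotheses of the abstract turnpike of [4], and $\mathbb P$ is itself a martingale measure. Thus, for $\gamma\ne1$, the myopic probabilities in that theorem cannot be replaced by $\mathbb P$.

## 5 Conclusion

The passage from the myopic turnpike to the physical one is governed by the entropy $H^T_t$. Stationarity bounds this entropy, and this yields the turnpike without solving an ergodic Bellman equation. In continuous markets, the squared distance between the portfolios is controlled by $\omega(b_T)^2(1+H^T_t)$. This leads to a condition on the utility function that is both necessary and sufficient. The energy estimate uses the continuity of the filtration, and we have not determined the corresponding threshold for nonstationary markets with jumps.

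## 6 Appendix: proofs of Lemmas 1 and 3

**Proof of Lemma 1:** Integrability is understood conditionally on $\mathcal F_0$. Put $\xi=X_T$ and $\xi'=X'_T$, and suppose first that $\xi'\ge c$ for a constant $c>0$. As $h\downarrow0$, the quotient
$$h^{-1}\big(V(\xi+h(\xi'-\xi))-V(\xi)\big)$$
increases to $V'(\xi)(\xi'-\xi)$. For $h=\frac12$, it is at least $2(V(c/2)-V(\xi))$, which is integrable. By optimality and monotone convergence, $V'(\xi)(\xi'-\xi)$ is integrable and $\mathbb E_0[V'(\xi)(\xi'-\xi)]\le0$.

Such an $X'$ exists by $(H_b)$. On $\{\xi\le c/2\}$, we have $\xi V'(\xi)\le V'(\xi)(\xi'-\xi)$. On the complement, concavity gives $\xi V'(\xi)\le2(V(\xi)-V(c/4))$. Hence $m_0<\infty$.

For a general $X'$, we mix it with the process given by $(H_b)$ and let the weight of the latter tend to $0$. This proves (2) for $s=0$. We apply this case to $X$ switched to $X'$ at time $s$ on an arbitrary event of $\mathcal F_s$, and obtain (2) for all $s$. Applying (2) to $X'$ switched to $X$ at a time $t\ge s$ gives
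$$\mathbb E^{\mathbb Q^V}[X'_t/X_t\mid\mathcal F_s]\le X'_s/X_s.$$

Two optimal processes have the same terminal value, by strict concavity. The supermartingale property then shows that each dominates the other, which proves uniqueness. The converse assertion follows from $V(\xi')\le V(\xi)+V'(\xi)(\xi'-\xi)$. $\square$

**Proof of Lemma 3:** All expectations are taken under $\mathbb Q$. Since $\mathbb E\rho_\sigma\le1$ and $(1-\rho)^+$ is a submartingale,
$$\mathbb E|\rho_\sigma-1|\le2\,\mathbb E(1-\rho_\sigma)^+\le2\varepsilon.$$
Taking for $\sigma$ an exit time gives $\mathbb Q(\sup|\rho-1|>a)\le2\varepsilon/a$.

By Itô's formula and convexity,
$$\int_0^te^{-\rho_{s-}}d\rho_s=e^{-1}-e^{-\rho_t}+A_t,$$
where $A$ is nondecreasing and $A_T\ge\frac12e^{-2}[\rho]_T$ on $\{\sup\rho\le2\}$. The left side is a local supermartingale bounded below by $-1$, so its expectation is nonpositive. Hence $\mathbb EA_T\le\mathbb Ee^{-\rho_T}-e^{-1}\le\varepsilon$.

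On $\{\sup|\rho-1|\le\frac12\}$, we have $|\log\rho|\le2|\rho-1|$ and $[\log\rho]_T\le4[\rho]_T\le8e^2A_T$. Markov's inequality completes the proof. $\square$
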